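\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ff}{\mathfrak f}
\newcommand{\sU}{\mathsf U}
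\newcommand{\sV}{\mathsf V}
\newcommand{\isoarrow}{\stackrel{\sim}{\longrightarrow}}

\title{Reduction to depth zero via matrix coefficients\\ of the Weil representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a tamely ramified connected reductive group over a nonarchimedean local field $F$ of odd residual characteristic $p$. Adler, Fintzen, Mishra and Ohara proved that the Hecke algebra of a Kim--Yu type for $G$ is isomorphic to that of a depth-zero type for a twisted Levi subgroup. We give a short proof. At each step $G'\subset G$ of Yu's construction, the isomorphism is pointwise multiplication by an operator-valued matrix coefficient of a Weil representation of $G'(F)$. It preserves supports and anti-involutions, and it exists over every algebraically closed field of characteristic different from $p$. The proof needs no presentation of either algebra and no acyclicity theorem on the building, and the depth-zero representation need not be cuspidal.
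\end{abstract}

\tableofcontents

\section{Introduction}

The theory of types translates the smooth complex representation theory of a $p$-adic group into the module theory of Hecke algebras. In depth zero these algebras are understood, by work that goes back to Morris (\cite{Morris}). Adler, Fintzen, Mishra and Ohara (\cite[Theorem~4.3.11]{AFMOb}) showed that the types of Kim and Yu (\cite{KY}), of any depth, give no further algebras. Their proof finds a presentation of each of the two algebras and then matches generators, parameters and $2$-cocycles. In this paper we prove their theorem by writing the isomorphism as one formula, whose multiplicativity can be checked without knowing the structure of either algebra.

To state the theorem, let $F$ be a nonarchimedean local field of residual characteristic $p\neq2$, let $G$ be a tamely ramified connected reductive $F$-group, and take coefficients in an algebraically closed field $\cC$ of characteristic different from $p$. The construction of Kim and Yu starts from twisted Levi subgroups $G^0\subsetneq\dots\subsetneq G^d=G$, generic characters of these groups, and a depth-zero pair $(K^0,\rho^0)$ for $G^0$. Let $(K,\rho)$ be its output, twisted by the quadratic character $\epsilon$ of Fintzen, Kaletha and Spice (\cite{FKS}). Theorem~\ref{thm:main} gives a support-preserving algebra isomorphism
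\[
\cH(G^0(F),\rho^0)\isoarrow\cH(G(F),\rho), \tag{1.1}\label{eq:intro}
\]
which respects the anti-involutions when $\cC$ has a nontrivial involution. Our only hypothesis on $(K^0,\rho^0)$ is that $K^0$ lies between $G^0(F)_{x,0+}$ and $G^0(F)_x$ for a point $x$ of the building, and that $\rho^0$ is a finite-dimensional representation of $K^0/G^0(F)_{x,0+}$.

It is enough to treat one step $G'\subset G$, with one generic character $\phi$. This character makes $V=\fg(F)/\fg'(F)$ a symplectic space over $F$. Let $\Omega$ be its Heisenberg representation. The finite Heisenberg representation that Yu attaches to a point $z$ of the building of $G'$ is the space $\Omega_z$ of vectors in $\Omega$ fixed by a lattice. Thus the representations for all points lie in one space, and they are related by the averaging projectors $\Pi_z\colon\Omega\to\Omega_z$. The group $G'(F)$ acts on $\Omega$ by a Weil representation $\kappa$, which we normalize so that the stabilizer of $x$ acts on $\Omega_x$ as in the twisted construction. The isomorphism for this step is then $\varphi'\mapsto\varphi$, where
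\[
\varphi(g)=\varphi'(g)\otimes\Pi_x\kappa(g)|_{\Omega_x}\qquad(g\in G'(F)). \tag{1.2}\label{eq:introformula}
\]
To see that it is multiplicative, we attach to each smooth representation of $G(F)$ a representation of $G'(F)$ on which $\varphi'$ acts as $\varphi$ does. This takes one finite sum and one argument along a line segment.

Isomorphisms of this kind were conjectured by Yu (\cite[Conjectures~0.2 and~17.7]{Yu}). Earlier cases include those of Bushnell and Kutzko (\cite{BK93}), Roche (\cite{Roche}) and Ohara (\cite{Ohara}). Formula \eqref{eq:introformula} extends Ohara's construction for supercuspidal types, where the support stabilizes $\Omega_x$ and no projector is needed. The proof in \cite{AFMOb} rests on the structure theory of \cite{AFMOa} and on an extension of $\epsilon$ to a larger group by means of spinor norms. We use neither. A second proof is due to Dat and Fintzen (\cite[Section~4.2]{DF}), who deduce the isomorphism from a more general equivalence of categories. Following a strategy of \cite{Dat}, they describe the two categories by coefficient systems on two buildings, using \cite{MS}, and connect them by constructing a Heisenberg--Weil coefficient system. They exclude the torsion primes of $G$ and its dual, and they leave open whether their isomorphism preserves supports. Theirs is the proof closest to ours. Here the subspaces $\Omega_z\subseteq\Omega$ take the place of their coefficient system, so that there are no transition maps to construct, and the two short arguments of Section~\ref{ss:transport} take the place of the equivalences of categories.

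Several of the ideas come from elsewhere. Propagating invariance along segments of the building is familiar from \cite{SS,MS}. Realizing finite Heisenberg representations as lattice-fixed vectors is the generalized lattice model of the theta correspondence (\cite{MVW,Wal}), which Loke and Ma (\cite{LM}) combined with Yu's construction. For unitary groups, splittings of the metaplectic cover were given by Kudla (\cite{Kudla}) and compared with finite Weil representations by Pan (\cite{Pan}). Fintzen and Kaletha (\cite{FK}) explain the character $\epsilon$ by using the symplectic spaces over $F$ and over the residue field together. Theorem~\ref{thm:kappa} should be regarded as a variant of their explanation, although our proof does not use their results. Finally, Proposition~\ref{prop:linear} is essentially Yu's intertwining computation, as corrected in \cite{FKS}. What we add is the normalization \eqref{eq:introformula} and the direct proof that it is multiplicative.

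\subsection*{Structure of the paper and guidance for the reader}
Sections~\ref{s:heis}--\ref{s:step} concern a single step $G'\subset G$. Section~\ref{s:heis} realizes Yu's Heisenberg representations inside $\Omega$, Section~\ref{s:weil} constructs $\kappa$, and Section~\ref{s:step} proves that \eqref{eq:introformula} is an algebra isomorphism. Section~\ref{s:KY} deduces \eqref{eq:intro} by induction. Apart from standard Bruhat--Tits and Moy--Prasad theory and the Stone--von Neumann theorem, the results quoted in the proof are (Y1)--(Y3) in Section~\ref{ss:setup} and (W), (F1), (F2), (B) in Section~\ref{ss:quoted}. A reader who accepts Theorem~\ref{thm:kappa} can skip the rest of Section~\ref{s:weil}.

\subsection*{Notation}
We keep $F$, $p$, $G$ and $\cC$ as above. For a finite extension $E/F$ we write $\cO_E$ and $\fp_E$ for the valuation ring and its maximal ideal, and $\ord$ for the valuation with $\ord(F^\times)=\mathbb Z$. Let $\Psi\colon F\to\cC^\times$ be a character that kills $\fp_F$ but not $\cO_F$, and let $\mu_p\subset\cC^\times$ be the group of $p$-th roots of unity. Characters of $p$-adic groups are smooth. Integrals over pro-$p$ groups use the Haar measure of total mass one, which takes values in $\mathbb Z[1/p]$. If $g$ acts on a finite $\mathbb F_p$-vector space $\sU$, then $\delta(g\mid\sU)\in\{\pm1\}$ is the Legendre symbol of its determinant.

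Buildings are enlarged unless we say otherwise. We use the usual notation for Moy--Prasad filtrations, write $c:c+$ for their graded pieces, and write $\log$ for the Moy--Prasad isomorphisms $G(E)_{z,c:c+}\simeq\fg(E)_{z,c:c+}$ with $c>0$.

For a finite-dimensional smooth representation $\rho$ of a compact open subgroup $K\subseteq G(F)$, the Hecke algebra $\cH(G(F),\rho)$ consists of the compactly supported functions $\varphi\colon G(F)\to\End(\rho)$ with $\varphi(k_1gk_2)=\rho(k_1)\varphi(g)\rho(k_2)$ for $k_1,k_2\in K$. Its product, and its right action on $\Hom_K(\rho,\pi)$ for a representation $\pi$ of $G(F)$, smooth or not, are
\[
(\varphi_1*\varphi_2)(g)=\sum_{h\in G(F)/K}\varphi_1(h)\varphi_2(h^{-1}g),
\qquad
f\cdot\varphi=\sum_{h\in G(F)/K}\pi(h)\,f\,\varphi(h^{-1}).
\]
By \emph{the unitary case} we mean that a nontrivial involution of $\cC$ is given. Its fixed field is then real closed. A $K$-invariant positive definite Hermitian form on $\rho$ defines the anti-involution $\varphi^*(g)=\varphi(g^{-1})^*$, which is independent of the form if $\rho$ is irreducible.

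\section{The Heisenberg representations as spaces of lattice-fixed vectors}\label{s:heis}

In this section we let Yu's groups $J_z$, for all points $z$, act on subspaces of a single space $\Omega$. The main point is Lemma~\ref{lem:twopoints}, which says that two such actions are given by the same operators on the intersection of the two groups.

\subsection{Generic characters and Yu's groups}\label{ss:setup}

Let $G'\subset G$ be a tamely ramified twisted Levi subgroup. Put $H=G'(F)$ and $\cB=\cB(G',F)$, and fix an admissible embedding $\cB\hookrightarrow\cB(G,F)$. For $z\in\cB$, let $H_z$ be the stabilizer of $z$, let $H_{[z]}$ be the stabilizer of its image $[z]$ in the reduced building of $G$, and put $H_{z,c}=G'(F)_{z,c}$.

Fix $x\in\cB$ and real numbers $0\le t<r$, and put $s=r/2$. Let $\phi$ be a character of $H$ that is $G$-generic of depth $r$ relative to $x$ (\cite[Definition~3.5.2]{FinIHES}). This means that $\phi=\Psi\circ X\circ\log$ on $H_{x,r}$ for a $G'$-invariant element $X\in\fg'^*(F)$ of depth $-r$ that satisfies Yu's conditions (GE1) and (GE2). Condition (GE1) says that $\ord X(d\alpha^\vee(1))=-r$ for all absolute roots $\alpha$ of $G$ outside $G'$. Condition (GE2) enters only through (Y3) below, which is not used before Section~\ref{s:step}.

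Let $S$ be a maximal split torus of $G'$, let $S_1\supseteq S$ be an $F$-torus of $G'$ that is maximal split over the maximal unramified extension, and let $T$ be the centralizer of $S_1$ in $G'$. Then $T$ is a maximal torus, its splitting field $E$ is tame over $F$, and its apartment over $E$ contains that of $S$ (\cite[Section~2]{Yu}). Whenever we consider one or two points of $\cB$, we conjugate these tori by $H$ so that the apartment of $S$ contains the points. This does not change $E$.

Let $V\subset\fg(F)$ be the $F$-points of the sum of the root spaces of $T$ outside $\fg'$. It is the $G'$-stable complement of $\fg'(F)$. We extend $X$ by zero on $V$, so that $X$ vanishes on every root space. Consider the group generated by $G'(E)_{z,a}$ and the depth-$b$ subgroups at $z$ of the root groups outside $G'$. For $(a,b)=(r,s)$, $(r,s+)$ and $(r+,s+)$ we call it $J_z(E)$, $J_{z,+}(E)$ and $J_{z,++}(E)$, and we drop the $E$ for its intersection with $G(F)$. These groups are normalized by $H_{[z]}$. We also put
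\[
U_z=H_{z,t+},\qquad L_z=V\cap\fg(F)_{z,s},\qquad L_{z,+}=V\cap\fg(F)_{z,s+},\qquad \sV_z=L_z/L_{z,+},
\]
and define $L_z(E)$, $L_{z,+}(E)$ and $\sV_z(E)$ likewise.

We quote three facts. In the first two, $Q$ is the subgroup $G(E)_{z,f}$ or $G'(E)_{z,f}$ attached to a Galois-invariant concave function $f$ with positive values.
\begin{itemize}
\item[(Y1)] The group $Q$ is the product of its defining subgroups of $T(E)$ and of the root groups, taken in the order of any big cell (\cite[6.4.9, 6.4.48]{BT}). So it has an Iwahori factorization for every pair of opposite parabolic subgroups containing $T$. The intersection of two such groups, for points of the same apartment, is computed root by root and is again such a group.
\item[(Y2)] The set $H^1(\Gal(E/F),Q)$ is trivial, and likewise for the corresponding lattice in $\fg(E)$. Hence taking Galois invariants commutes with forming quotients of such groups or lattices (\cite[Proposition~2.2, Corollary~2.3]{Yu}).
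\end{itemize}
In particular, $J_z\cap H=H_{z,r}$, $J_{z,+}=H_{z,r}J_{z,++}$, and $\log$ identifies $J_z/J_{z,+}$ with $\sV_z$ and $J_{z,+}/J_{z,++}$ with $\fg'(F)_{z,r:r+}$. Since $X$ vanishes on root spaces, it has depth $-r$ at every point. So $\Psi\circ X$ defines a character $\theta_z\colon J_{z,+}/J_{z,++}\to\mu_p$.
\begin{itemize}
\item[(Y3)] Every element of $G(F)$ that intertwines $\theta_x$ lies in $J_xHJ_x$ (\cite[Theorem~9.4]{Yu}, read with the conventions of \cite[Remark~4.1.3]{FKS}). As a statement about $\mu_p$-valued characters, this does not depend on $\cC$.
\end{itemize}

For $w,z\in\cB$ we write $w\prec z$ if
\[
U_z\subseteq U_w\subseteq H_z,\qquad J_{z,++}\subseteq J_{w,++},\qquad J_w\subseteq J_z,\qquad L_{z,+}\subseteq L_{w,+}.
\]
This relation is $H$-invariant. The next lemma is standard; its last part is also \cite[Lemma~3.3.1]{AFMOb}.

\begin{lemma}\label{lem:basic}
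Let $y,z\in\cB$.
\begin{enumerate}[(1)]
\item All points $w$ of the segment $[y,z]$ that are close enough to $z$ satisfy $w\prec z$.
\item We have $U_w=(U_w\cap U_y)(U_w\cap U_z)$ for all $w\in[y,z]$.
\item The characters $\phi$ and $\theta_z$ agree on $H_{z,r}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Fix $c\in\{0,t,s,r\}$. If $w$ is close to $z$, then for every affine root $\psi$ over $E$ we have $\psi(z)>c\Rightarrow\psi(w)>c$ and $\psi(w)\ge c\Rightarrow\psi(z)\ge c$. This gives all the inclusions.

(2) Let $Z$ be the centralizer of $S$ in $G'$. Choose positive relative roots that are nonnegative on $y-z$, and let $R^\pm$ be the corresponding unipotent radicals in $G'$. In the factorization $U_w=(U_w\cap R^+(F))\,Z(F)_{t+}\,(U_w\cap R^-(F))$, the first two factors lie in $U_y$ and the third in $U_z$.

(3) Take $y=x$ and factor $H_{z,r}$ in the same way. On $Z(F)_r$ we have $\theta_z=\theta_x=\phi$. On the other two factors $\theta_z$ is trivial because $X$ vanishes on root spaces, and $\phi$ is trivial because each element of $R^\pm(F)$ has conjugates arbitrarily close to $1$.
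\end{proof}

\subsection{The Heisenberg representation over $F$}

Equip $V$ with the $H$-invariant alternating form $\langle u,v\rangle=X([u,v])$. For a subgroup $B\subseteq V$, let $B^\perp$ be its annihilator under $\Psi(\langle\ ,\ \rangle)$. We claim that
\begin{equation}\label{eq:dual}
L_z^\perp=L_{z,+}.
\end{equation}
Over $E$ only opposite root spaces pair nontrivially, and by (GE1) two opposite root vectors of depths $a$ and $b$ at $z$ pair to an element of valuation $a+b-r$. Hence $\langle L_z(E),v\rangle\subseteq\fp_E$ if and only if $v\in L_{z,+}(E)$. If $v\in V\smallsetminus L_{z,+}$, then $\langle L_z(E),v\rangle\supseteq\cO_E$, and taking traces in the tame extension $E/F$ gives $\langle L_z,v\rangle\supseteq\cO_F$. This proves \eqref{eq:dual}. In particular, the form is nondegenerate.

By the Stone--von Neumann theorem there is, up to isomorphism, a unique smooth irreducible $\cC$-module $\Omega$ for operators $W(v)$, $v\in V$, with $W(0)=1$ and
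\[
W(u)W(v)=\Psi(\tfrac12\langle u,v\rangle)\,W(u+v).
\]
Its endomorphisms are scalars (\cite[Chapter~2, I]{MVW}; see \cite{Trias} for general coefficients). A compact open subgroup $B\subseteq B^\perp$ acts on $\Omega$ through $W$, and
\begin{equation}\label{eq:eigen}
\Omega=\bigoplus_{v\in V/B^\perp}W(v)\,\Omega^B
\end{equation}
is the decomposition into its distinct eigenspaces. So $\Omega^B$ is nonzero and irreducible under $W(B^\perp)$. We define
\[
\Omega_z=\Omega^{L_{z,+}}\qquad\text{and}\qquad\Pi_z=\int_{L_{z,+}}W(b)\,db .
\]
Let $\sV_z^\#=\sV_z\times\mu_p$ be the finite Heisenberg group, with product $(u,\zeta)(v,\zeta')=(u+v,\zeta\zeta'\Psi(\frac12\langle u,v\rangle))$. Letting $(v,\zeta)$ act as $\zeta W(v)$ makes $\Omega_z$ its Heisenberg representation.

\begin{lemma}\label{lem:lattices}
Let $y,z\in\cB$.
\begin{enumerate}[(1)]
\item If $v\in L_y$, then $W(v)$ commutes with $\Pi_y$. If $v\notin L_y$, then $\Pi_yW(v)\Pi_y=0$.
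\item We have $[L_{z,+}:L_{z,+}\cap L_y]\,\Pi_y\Pi_z\Pi_y=\int_{L_{z,+}\cap L_y}W(b)\Pi_y\,db$, and this operator is nonzero.
\item The linear maps $\Omega_y\to\Omega_z$ that commute with $W(L_y\cap L_z)$ are the multiples of $\Pi_z|_{\Omega_y}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from \eqref{eq:dual} and \eqref{eq:eigen}, and it gives the equality in (2). The right side of that equality is the projector onto $\Omega^B$ for $B=L_{y,+}+(L_{z,+}\cap L_y)$, and $B\subseteq B^\perp$.

By Jacobson's density theorem, every linear map $\Omega_y\to\Omega_z$ is a linear combination of maps $\Pi_zW(v)|_{\Omega_y}$. Conjugation by $W(u)$, for $u\in L_y\cap L_z$, multiplies such a map by $\Psi(\langle u,v\rangle)$. Averaging over $u$ leaves only the terms with $v\in(L_y\cap L_z)^\perp=L_{y,+}+L_{z,+}$, and these are multiples of $\Pi_z|_{\Omega_y}$. This proves (3).
\end{proof}

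\subsection{The action of $J_z$ on $\Omega_z$}\label{ss:eta}

We recall Yu's special isomorphism (\cite[Sections~10 and~11]{Yu}), making the same choices at all points. Fix opposite parabolic subgroups of $G_E$ with Levi factor $G'_E$ and unipotent radicals $N^\pm$. Fix also a character $\Psi_E$ of $\cO_E/\fp_E$ that extends $\Psi|_{\cO_F}$. Using $\Psi_E$ in place of $\Psi$, we extend $\theta_z$ to $J_{z,+}(E)$ and define $\sV_z(E)^\#\supseteq\sV_z^\#$.

Under $\log$, commutators correspond to Lie brackets, so $\theta_z(aba^{-1}b^{-1})=\Psi_E(\langle\log a,\log b\rangle)$ for $a,b\in J_z(E)$. Thus $J_z(E)/\ker\theta_z$ is a central extension of $\sV_z(E)$ with the same commutator pairing as $\sV_z(E)^\#$. The two groups $J_z(E)\cap N^\pm(E)$ split it over two complementary isotropic subspaces. Hence there is a unique homomorphism $j_z\colon J_z(E)\to\sV_z(E)^\#$ with
\[
j_z(n)=(\log n,1)\quad\text{for }n\in J_z(E)\cap N^\pm(E),
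\qquad
j_z(k)=(0,\theta_z(k))\quad\text{for }k\in J_{z,+}(E).
\]
It maps $J_z$ onto $\sV_z^\#$, and we let $\eta_z$ be the resulting irreducible representation of $J_z$ on $\Omega_z$. Since $H$ normalizes $N^\pm$ and fixes $X$, we have
\begin{equation}\label{eq:jequiv}
j_{gz}(gkg^{-1})=g\cdot j_z(k)\qquad(g\in H,\ k\in J_z).
\end{equation}

\begin{lemma}\label{lem:twopoints}
Let $y,z\in\cB$. For each $k\in J_y\cap J_z$ there are $v\in L_y\cap L_z$ and $\zeta\in\mu_p$ such that $j_y(k)$ and $j_z(k)$ are both represented by $(v,\zeta)$. Thus $\eta_y(k)$ and $\eta_z(k)$ are both restrictions of $\zeta W(v)$. Every $v\in L_y\cap L_z$ occurs for some $k$.
\end{lemma}
\begin{proof}
Let $\mathsf D$ be the quotient of $L_y(E)\cap L_z(E)$ by $L_{y,+}(E)\cap L_{z,+}(E)$. Embedded diagonally, $\mathsf D\times\mu_p$ is a subgroup of $\sV_y(E)^\#\times\sV_z(E)^\#$. By (Y1), the group $J_y(E)\cap J_z(E)$ is generated by $T(E)_r$ and by elements of root groups, and on these $j_y$ and $j_z$ are given by the same formulas. So $(j_y,j_z)$ maps it into $\mathsf D\times\mu_p$. The first component is a Galois-equivariant surjection onto $\mathsf D$ with kernel $J_{y,+}(E)\cap J_{z,+}(E)$. Now take Galois invariants and apply (Y2).
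\end{proof}

\section{The Weil representation of the twisted Levi subgroup}\label{s:weil}

In this section we extend the twisted Weil representation of $H_x$ on $\Omega_x$ to a representation of $H$ on $\Omega$ (Theorem~\ref{thm:kappa}). Say that an operator $A\in\GL(\Omega)$ \emph{lifts} $g\in H$ if $AW(v)A^{-1}=W(gv)$ for all $v\in V$. By the Stone--von Neumann theorem, lifts exist and are unique up to scalars. A lift of $g$ conjugates $\Pi_z$ to $\Pi_{gz}$.

\subsection{The finite Weil representation and the quadratic character}\label{ss:quoted}

Let $\omega_z$ be the Weil representation of $\Sp_{\mathbb F_p}(\sV_z)$ on $\Omega_z$ (\cite[Section~2]{Ger}, and \cite[Section~2.3]{Fin22} in positive characteristic), pulled back to $H_{[z]}$. It is natural for isomorphisms of symplectic spaces. By Schur's lemma, any lift of $g\in H_{[z]}$ acts on $\Omega_z$ by a multiple of $\omega_z(g)$. Let $\epsilon_z=\epsilon_z^{G/G'}\colon H_{[z]}\to\{\pm1\}$ be the character of \cite[Lemma~4.1.2]{FKS}. We quote the following facts.
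\begin{itemize}
\item[(W)] Let $\sU\subseteq\sV_z$ be an isotropic subspace, so that $\Omega_z^{\sU}$ is the Heisenberg representation for $\sU^\perp/\sU$. If $g$ stabilizes $\sU$, then $\omega_z(g)$ acts on $\Omega_z^{\sU}$ as $\delta(g\mid\sU)$ times the Weil operator of $g$ for $\sU^\perp/\sU$. See \cite[Theorem~2.4(b)]{Ger}, with the correction in \cite[Footnote~1]{Fin21a}, and \cite[Lemma~3.2]{Fin22}.
\item[(F1)] We have $\epsilon_{hz}(hgh^{-1})=\epsilon_z(g)$ for $h\in H$. On $H_{[y]}\cap H_{[z]}$ we have $\epsilon_y\,\delta(\cdot\mid\sU^y_z)=\epsilon_z\,\delta(\cdot\mid\sU^z_y)$, where $\sU^z_y$ is the image of $J_z\cap J_{y,+}$ in $\sV_z$ (\cite[Lemma~4.1.2]{FKS}).
\item[(F2)] Call a weight $\alpha$ \emph{symmetric} if it is Galois conjugate to $-\alpha$, and \emph{ramified symmetric} if it is so under inertia. Let $F_\alpha$ be its field of definition, with residue field $\ff_\alpha$. Let $z$ lie in the apartment of $S$, and let $\gamma\in T(F)$ be a bounded element on which all ramified symmetric roots are trivial. Then, by \cite[Definition~3.1, Theorem~3.4]{FKS},
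\[
\epsilon_z^{G/G'}(\gamma)=\prod_\alpha\sgn_\alpha(\alpha(\gamma))^{a_z(\alpha)+b(\alpha)}.
\]
Here $\alpha$ runs, up to sign and Galois conjugacy, over the roots of $T$ outside $G'$ that are not ramified symmetric. The character $\sgn_\alpha$ is the quadratic character of $\ff_\alpha^\times$, or of its norm-one subgroup if $\alpha$ is symmetric. We have $a_z(\alpha)=\dim_{\ff_\alpha}\fg_\alpha(F_\alpha)_{z,s:s+}\in\{0,1\}$. Finally, let $\alpha_0$ be the class of $\alpha$ modulo the root lattice of $G'$. Then $b(\alpha)=1$ if $\alpha_0$ is ramified symmetric and $F_\alpha/F_{\alpha_0}$ has odd ramification degree, and $b(\alpha)=0$ otherwise.
\item[(B)] Let $H^0\subseteq H$ be the kernel of the Kottwitz homomorphism, so that $H/H^0$ is abelian. It acts on the reduced building of $G'$ with a closed alcove $C$ as strict fundamental domain, and its point stabilizers are the parahoric subgroups $H_{z,0}$ (\cite{HR}, \cite[Chapters~7 and~11]{KP}). Since the building is simply connected, $H^0$ is the colimit of the parahoric subgroups of the facets of $C$ (\cite[II.12.21]{BH}).
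\end{itemize}

\subsection{The elliptic case}

\begin{proposition}\label{prop:elliptic}
Suppose that $Z(G')/Z(G)$ is anisotropic. Then there is a representation $\omega$ of $H$ on $\Omega$ by lifts such that, for every $z\in\cB$, the group $H_{z,0}$ acts on $\Omega_z$ by $\epsilon_z\omega_z$.
\end{proposition}
\begin{proof}
By the hypothesis, we may regard $[z]$ as the image of $z$ in the reduced building of $G'$. For $g\in H_{[z]}$, let $\sigma_z(g)$ be the lift of $g$ that acts on $\Omega_z$ by $\epsilon_z(g)\omega_z(g)$. Then $\sigma_z$ is a homomorphism. By (F1), if $A$ lifts $h\in H$, then
\begin{equation}\label{eq:sigmaconj}
A\,\sigma_z(g)\,A^{-1}=\sigma_{hz}(hgh^{-1}).
\end{equation}

Let $w\prec z$ and $g\in H_{[w]}\cap H_{[z]}$, and put $\sU=L_{w,+}/L_{z,+}$. Then $\sU^\perp/\sU=\sV_w$ and $\Omega_z^{\sU}=\Omega_w$. Lemma~\ref{lem:twopoints} gives $\sU^z_w=\sU$ and $\sU^w_z=0$. So by (W) and (F1), the operator $\sigma_z(g)$ acts on $\Omega_w$ by
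\[
\epsilon_z(g)\,\delta(g\mid\sU)\,\omega_w(g)=\epsilon_w(g)\,\omega_w(g).
\]
Hence $\sigma_z(g)=\sigma_w(g)$. For arbitrary $y,z$ and $g\in H_{[y]}\cap H_{[z]}$, the function $w\mapsto\sigma_w(g)$ on $[y,z]$ is therefore locally constant, by Lemma~\ref{lem:basic}(1). Thus $\sigma_y(g)=\sigma_z(g)$.

By (B) there is a homomorphism $\sigma\colon H^0\to\GL(\Omega)$ that agrees with $\sigma_z$ on $H_{z,0}$ whenever $[z]\in C$. Its values are lifts, as this holds on generators. Taking $A=\sigma(h)$ in \eqref{eq:sigmaconj} shows that $\sigma=\sigma_z$ on $H_{z,0}$ for all $z$. Then \eqref{eq:sigmaconj} gives $A\sigma(g)A^{-1}=\sigma(hgh^{-1})$ for all $g\in H^0$ and all lifts $A$ of elements $h\in H$.

Let $[c]$ be the barycenter of $C$. Then $H=H^0H_{[c]}$ and $H^0\cap H_{[c]}=H_{c,0}$. So $\omega(gh)=\sigma(g)\sigma_c(h)$, for $g\in H^0$ and $h\in H_{[c]}$, defines the required representation.
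\end{proof}

\subsection{The general case}

Let $M$ be the centralizer in $G$ of the maximal split central torus of $G'$, and let $\lambda$ be a cocharacter of that torus whose centralizer is $M$. Write $V=V^-\oplus V^0\oplus V^+$ according to the sign of the weights of $\lambda$. These subspaces are $H$-stable, and $V^\pm$ are isotropic and orthogonal to $V^0$. The lattices $L_z$ and $L_{z,+}$ decompose accordingly, so $\sV_z=\sV_z^-\oplus\sV_z^0\oplus\sV_z^+$. The pair $G'\subseteq M$ inherits (GE1) and has symplectic space $V^0$, and Proposition~\ref{prop:elliptic} applies to it.

\begin{lemma}\label{lem:eps}
On $H_{z,0}$ we have $\epsilon_z^{G/G'}=\epsilon_z^{M/G'}\,\delta(\cdot\mid\sV_z^-)$.
\end{lemma}
\begin{proof}
By the Bruhat decomposition of its reductive quotient, $H_{z,0}$ is generated by $S_1(F)_0$ and pro-$p$ subgroups. Both sides are quadratic characters, so it suffices to compare them at $\gamma\in S_1(F)_0$. Inertia fixes the characters of $S_1$, so ramified symmetric roots are trivial on $S_1$ and (F2) applies. The roots of $M$ contribute the same factors to $\epsilon_z^{G/G'}(\gamma)$ and to $\epsilon_z^{M/G'}(\gamma)$.

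Any other root $\alpha$ pairs nontrivially with $\lambda$, which is Galois-invariant and central in $G'$. So neither $\alpha$ nor $\alpha_0$ is symmetric, and $b(\alpha)=0$. These roots therefore contribute the product of $\sgn_\alpha(\alpha(\gamma))^{a_z(\alpha)}$ over the Galois orbits of roots in $V^-$. This product is $\delta(\gamma\mid\sV_z^-)$. Indeed, $\sV_z^-$ is the sum of the spaces $\fg_\alpha(F_\alpha)_{z,s:s+}$ over these orbits, and $\sgn_\alpha$ is the Legendre symbol of the norm from $\ff_\alpha$ to $\mathbb F_p$.
\end{proof}

\begin{theorem}\label{thm:kappa}
There is a representation $\kappa$ of $H$ on $\Omega$ such that
\begin{enumerate}[(1)]
\item $\kappa(g)W(v)\kappa(g)^{-1}=W(gv)$ for all $g\in H$ and $v\in V$;
\item for every $z\in\cB$, the group $H_{z,0+}$ acts on $\Omega_z$ by the character $\phi$;
\item the group $H_x$ acts on $\Omega_x$ by $\phi\,\epsilon_x\,\omega_x$.
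\end{enumerate}
In the unitary case we can arrange that $\kappa$ and $W$ preserve a positive definite Hermitian form on $\Omega$.
\end{theorem}
\begin{proof}
Let $(\omega^0,\Omega^0)$ be given by Proposition~\ref{prop:elliptic} for $G'\subseteq M$. Realize $\Omega$ as $\Omega^0\otimes C_c^\infty(V^+)$, with $V^+$ acting by translations and $u\in V^-$ by multiplication by $\Psi(\langle\,\cdot\,,u\rangle)$. The tensor product $\omega$ of $\omega^0$ with the natural action of $H$ on $C_c^\infty(V^+)$ is a representation by lifts.

The $\sV_z^-$-fixed vectors in $\Omega_z$ are $\Omega^0_z\otimes\mathbf 1_{V^+\cap L_{z,+}}$. On this subspace, $\omega(g)$ for $g\in H_{z,0}$ is $\epsilon_z^{M/G'}(g)$ times the Weil operator of $g$ for $\sV_z^0$. By (W) and Lemma~\ref{lem:eps}, so is $\epsilon_z(g)\omega_z(g)$. The two operators are proportional on $\Omega_z$, hence equal there. In particular, $\omega(H_{z,0+})$ is trivial on $\Omega_z$.

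It follows that $H_x$ acts on $\Omega_x$ by $\chi\,\epsilon_x\omega_x$ for a character $\chi$ of $H_x/H_{x,0}$. By (B) this quotient embeds in the abelian group $H/H^0$, and $\chi$ extends to the latter because $\cC^\times$ is divisible. Then $\kappa=\phi\chi^{-1}\omega$ satisfies (1)--(3).

In the unitary case, a Schr\"odinger model provides a $W$-invariant positive definite Hermitian form on $\Omega$, and such a form is unique up to a scalar. So $\kappa(g)$ scales it by a positive factor $\nu(g)$. The character $\nu$ is trivial on each $H_z$, because $H_z$ acts on $\Omega_z$ through the finite group $H_z/H_{z,r+}$. We may therefore replace $\kappa$ by $\nu^{-1/2}\kappa$.
\end{proof}

\section{The Hecke algebra isomorphism for one step}\label{s:step}

In this section we prove that \eqref{eq:introformula} defines an algebra isomorphism. Fix $\kappa$ as in Theorem~\ref{thm:kappa}. By \eqref{eq:jequiv}, we have $\kappa(g)\eta_z(k)\kappa(g)^{-1}=\eta_{gz}(gkg^{-1})$ on $\Omega_{gz}$. By Lemma~\ref{lem:basic}(3), both $\kappa$ and $\eta_z$ let $H_z\cap J_z=H_{z,r}$ act on $\Omega_z$ by $\phi$. So they combine to a representation $\kappa_z$ of $H_zJ_z$ on $\Omega_z$.

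Let $K'$ be a group with $U_x\subseteq K'\subseteq H_x$, and let $\rho'$ be a finite-dimensional representation of $K'/U_x$. Put
\[
K=K'J_x,\qquad\rho=\rho'\otimes\kappa_x|_K,\qquad m(g)=\Pi_x\kappa(g)|_{\Omega_x}\in\End(\Omega_x)\quad(g\in H),
\]
where $\rho'$ is extended trivially across $J_x$. Lemma~\ref{lem:lattices}(2) shows that $m(g)\ne0$, and we have
\[
m(k_1gk_2)=\kappa_x(k_1)\,m(g)\,\kappa_x(k_2)\qquad(k_1,k_2\in K').
\]

\subsection{A support-preserving linear bijection}

\begin{lemma}\label{lem:cosets}
Let $g\in H$ and $y=gx$, and write ${}^gK=gKg^{-1}$. Then
\begin{enumerate}[(1)]
\item $KgK\cap H=K'gK'$;
\item $K\cap{}^gK=(K'\cap{}^gK')(J_x\cap J_y)$;
\item $\#(KgK/K)=[L_x:L_x\cap L_y]\cdot\#(K'gK'/K')$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first show that $J_xJ_y\cap H=H_{x,r}H_{y,r}$. Suppose that $a=hb$ with $a\in J_x$, $b\in J_y$ and $h\in H$. Comparing $G'$-components in the big cell $N^+G'N^-$ and using (Y1), we get $h=a_0b_0^{-1}$ with $a_0\in G'(E)_{x,r}$ and $b_0\in G'(E)_{y,r}$. The Galois cocycle $\sigma\mapsto a_0^{-1}\sigma(a_0)=b_0^{-1}\sigma(b_0)$ takes values in $G'(E)_{x,r}\cap G'(E)_{y,r}$. By (Y2) it is a coboundary, so we can choose $a_0$ and $b_0$ in $H$.

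Part (1) follows at once. For (2), suppose that $k_1a=k_2b$ with $k_1\in K'$, $k_2\in{}^gK'$, $a\in J_x$ and $b\in J_y$. Write $k_1^{-1}k_2=ab^{-1}=a_0b_0^{-1}$ as above. Then $k_1a_0=k_2b_0$ lies in $K'\cap{}^gK'$, and $a_0^{-1}a=b_0^{-1}b$ lies in $J_x\cap J_y$.

From (2) we obtain
\[
\frac{[K:K\cap{}^gK]}{[K':K'\cap{}^gK']}=\frac{[J_x:J_x\cap J_y]}{[H_{x,r}:H_{x,r}\cap H_{y,r}]}.
\]
By (Y1) and (Y2), each group on the right has the same graded pieces for the Moy--Prasad filtration at $x$ as the corresponding lattice. So we may compute the two indices in $\fg(F)=\fg'(F)\oplus V$, where their ratio is $[L_x:L_x\cap L_y]$.
\end{proof}

\begin{proposition}\label{prop:linear}
For each $\varphi'\in\cH(H,\rho')$ there is a unique $\cI(\varphi')\in\cH(G(F),\rho)$ with
\[
\cI(\varphi')(g)=\varphi'(g)\otimes m(g)\qquad(g\in H).
\]
The map $\cI$ is a linear bijection, and $\supp\cI(\varphi')=K\supp(\varphi')K$.
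\end{proposition}
\begin{proof}
The group $J_{x,+}$ acts in $\rho$ by $\theta_x$. So by (Y3), every element of $\cH(G(F),\rho)$ is supported on $KHK$. By Lemma~\ref{lem:cosets}(1), the $K$-double cosets in $KHK$ correspond bijectively to the $K'$-double cosets in $H$.

Let $g\in H$ and $y=gx$. The values at $g$ of elements of $\cH(G(F),\rho)$ are the operators $A$ with $\rho(k)A=A\rho(g^{-1}kg)$ for all $k\in K\cap{}^gK$. We impose this separately on the two factors in Lemma~\ref{lem:cosets}(2). For $J_x\cap J_y$ it says that
\[
A\circ(1\otimes\kappa(g)^{-1})\colon\rho'\otimes\Omega_y\longrightarrow\rho'\otimes\Omega_x
\]
intertwines $1\otimes\eta_y$ with $1\otimes\eta_x$. By Lemmas~\ref{lem:twopoints} and~\ref{lem:lattices}(3), this holds exactly when $A=A'\otimes m(g)$ for some $A'\in\End(\rho')$, which is then unique. For $k\in K'\cap{}^gK'$ the condition becomes $\rho'(k)A'=A'\rho'(g^{-1}kg)$. This describes the values at $g$ of elements of $\cH(H,\rho')$.
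\end{proof}

\subsection{From representations of $G(F)$ to representations of $H$}\label{ss:transport}

Let $\pi$ be a smooth representation of $G(F)$. For $z\in\cB$, consider the pro-$p$ groups
\[
P_z=U_zJ_z\qquad\text{and}\qquad P_{z,+}=U_zJ_{z,+}=U_zJ_{z,++}.
\]
The group $P_{z,+}$ acts on $\Omega_z$ by the character that equals $\phi$ on $U_z$ and is trivial on $J_{z,++}$. Let $e_z$ be the projector of $\pi$ onto the isotypic component of this character. From the definition of $\prec$ we get
\begin{equation}\label{eq:nested}
e_we_z=e_w\quad\text{and}\quad\Pi_w\Pi_z=\Pi_w\qquad\text{if }w\prec z.
\end{equation}
Put $\cX_z=\Hom_{P_z}(\Omega_z,\pi)$, and view its elements as maps $f\colon\Omega\to\pi$ with $f=f\Pi_z$. They satisfy $e_zf=f$. An element $g\in H$ maps $\cX_z$ to $\cX_{gz}$ by $g\cdot f=\pi(g)f\kappa(g)^{-1}$, and $U_z$ acts trivially on $\cX_z$.

\begin{lemma}\label{lem:transport}
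Let $y,z\in\cB$ and $f\in\cX_y$. There is a unique $\tau_z f\in\cX_z$ with $(\tau_z f)\,\Pi_y=e_zf$, namely
\begin{equation}\label{eq:tau}
\tau_zf=[L_z:L_y\cap L_z]\int_{P_z}\pi(k)\,f\,\kappa_z(k)^{-1}\Pi_z\,dk .
\end{equation}
\end{lemma}
\begin{proof}
The subspace $\Pi_z\Omega_y$ is nonzero by Lemma~\ref{lem:lattices}(2), so it generates $\Omega_z$ under $P_z$. This gives uniqueness.

Put $D=L_y\cap L_z$, and let $f'\in\cX_z$ be the right side of \eqref{eq:tau}. For $v\in\sV_z$ choose $k_v\in J_z$ with $\log k_v=v$. Then $P_z$ is the disjoint union of the cosets $P_{z,+}k_v$, so
\[
f'\Pi_y=\frac{[L_z:D]}{[L_z:L_{z,+}]}\sum_{v\in\sV_z}e_z\,\pi(k_v)\,f\,\eta_z(k_v)^{-1}\Pi_z\Pi_y .
\]
Now $f=f\Pi_y$, and $\eta_z(k_v)^{-1}\Pi_z$ is an average of multiples of the operators $W(u)$ with $u\in-v+L_{z,+}$. By Lemma~\ref{lem:lattices}(1), the term for $v$ vanishes unless $v$ has a representative in $D$. If it has one, then by Lemma~\ref{lem:twopoints} we can take $k_v\in J_y\cap J_z$, acting on both $\Omega_y$ and $\Omega_z$ as $\zeta W(v)$. Then $\pi(k_v)f=\zeta fW(v)$, and the term equals $e_zf\Pi_z\Pi_y$. There are $[D+L_{z,+}:L_{z,+}]$ such terms. Using Lemma~\ref{lem:lattices}(2), we obtain
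\[
f'\Pi_y=[L_{z,+}:L_{z,+}\cap L_y]\;e_zf\,\Pi_y\Pi_z\Pi_y=\int_{L_{z,+}\cap L_y}e_zfW(b)\,db .
\]
For $b\in L_{z,+}\cap L_y$, Lemma~\ref{lem:twopoints} gives $k\in J_y\cap J_{z,+}$ with $\eta_y(k)=\theta_z(k)W(b)$. Hence $e_zfW(b)=\theta_z(k)^{-1}e_z\pi(k)f=e_zf$, and so $f'\Pi_y=e_zf$.
\end{proof}

By uniqueness, we have $\tau_yf=f$ for $f\in\cX_y$, and $g\cdot\tau_zf=\tau_{gz}(g\cdot f)$ for $g\in H$. We now define
\[
\cF(\pi)=\Bigl\{(f_z)\in\prod_{z\in\cB}\cX_z\;\Bigm|\;f_w=e_wf_z\text{ whenever }w\prec z\Bigr\}.
\]
The group $H$ acts on $\cF(\pi)$: the component of $g\cdot(f_z)$ at $gz$ is $g\cdot f_z$.

\begin{proposition}\label{prop:sections}
Evaluation at $x$ is a bijection $\cF(\pi)^{U_x}\to\cX_x$, with inverse $f\mapsto(\tau_zf)_z$.
\end{proposition}
\begin{proof}
Let $f\in\cX_x$ and $w\prec z$, and put $f'=\tau_w\tau_zf$. By \eqref{eq:nested} we have $f'=f'\Pi_z=e_w\tau_zf$. Hence $f'\Pi_x=e_we_zf=e_wf$, which means that $f'=\tau_wf$. So $\tau_wf=e_w\tau_zf$, and $(\tau_zf)_z$ lies in $\cF(\pi)$. This family is fixed by $U_x$, because $x$ and $f$ are, and its component at $x$ is $f$.

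Conversely, let $(f_z)$ be a $U_x$-fixed family with $f_x=0$. Given $z\in\cB$, let $y$ be the point of $[x,z]$ farthest from $x$ such that the family vanishes on $[x,y)$. We claim that $f_y=0$. We may assume that $y\ne x$, and choose $w\in[x,y)$ with $w\prec y$. The group $U_w\cap U_x$ fixes the family and the point $y$, so it fixes $f_y$. The group $U_y$ also fixes $f_y$. By Lemma~\ref{lem:basic}(2), $f_y$ is fixed by $U_w$. Moreover $J_w\subseteq J_y$, and by Lemma~\ref{lem:twopoints} the actions $\eta_y$ and $\eta_w$ of $J_w$ agree on $\Omega_w\subseteq\Omega_y$. So $f_y|_{\Omega_w}$ is $P_w$-equivariant, and therefore
\[
f_y|_{\Omega_w}=e_wf_y|_{\Omega_w}=f_w|_{\Omega_w}=0.
\]
Since $\Omega_y$ is irreducible under $J_y$, the claim follows. Now the family vanishes at all points $w\prec y$. By Lemma~\ref{lem:basic}(1) this forces $y=z$, so $f_z=0$.
\end{proof}

\subsection{Multiplicativity}

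\begin{theorem}\label{thm:step}
The map $\cI\colon\cH(G'(F),\rho')\to\cH(G(F),\rho)$ is a support-preserving algebra isomorphism. In the unitary case it preserves the anti-involutions defined by any invariant positive definite form on $\rho'$ and the product form on $\rho'\otimes\Omega_x$.
\end{theorem}
\begin{proof}
Let $\pi$ be a smooth representation of $G(F)$. Since $\rho'$ is trivial on $U_x$, Proposition~\ref{prop:sections} gives bijections
\[
\Hom_{K'}(\rho',\cF(\pi))\simeq\Hom_{K'}(\rho',\cX_x)\simeq\Hom_K(\rho,\pi).
\]
They send $\xi$ to the map $f_\xi\colon a\otimes v\mapsto\xi(a)_x(v)$. Let $\varphi'\in\cH(H,\rho')$ and $\varphi=\cI(\varphi')$. We claim that
\begin{equation}\label{eq:module}
f_{\xi\cdot\varphi'}=f_\xi\cdot\varphi .
\end{equation}
Put $\beta(h)=\pi(h)f_\xi\,\varphi(h^{-1})$. This is a finitely supported function on $KHK/K$, and its sum is $f_\xi\cdot\varphi$. For $g\in H$, the component at $x$ of $g\cdot\xi(a)$ is $\tau_x(g\cdot\xi(a)_x)$. So \eqref{eq:tau}, with $c(g)=[L_x:L_x\cap L_{gx}]$, gives
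\begin{align*}
f_{\xi\cdot\varphi'}
&=\sum_{g\in H/K'}c(g)\int_{P_x}\pi(kg)\,f_\xi\circ\bigl(\varphi'(g^{-1})\otimes m(g^{-1})\kappa_x(k)^{-1}\bigr)\,dk\\
&=\sum_{g\in H/K'}c(g)\int_{P_x}\beta(kg)\,dk .
\end{align*}
The terms with $g$ in one double coset $K'g_0K'$ add up to the integral of $\beta$ against a $\mathbb Z[1/p]$-valued measure on $Kg_0K/K$. This measure is invariant under $K=K'P_x$. Its total mass is $c(g_0)\,\#(K'g_0K'/K')$, which is $\#(Kg_0K/K)$ by Lemma~\ref{lem:cosets}(3). So it is the counting measure. Summing over the double cosets and using Lemma~\ref{lem:cosets}(1), we obtain \eqref{eq:module}.

It follows from \eqref{eq:module} that $\cI(\varphi_1'*\varphi_2')$ and $\cI(\varphi_1')*\cI(\varphi_2')$ act in the same way on $\Hom_K(\rho,\pi)$. This module is faithful for $\pi=\ind_K^{G(F)}\rho$, so $\cI$ is multiplicative. Together with Proposition~\ref{prop:linear}, this proves the first assertion.

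In the unitary case $\Pi_x$ is self-adjoint and $\kappa$ is unitary. Hence $m(g^{-1})^*=m(g)$, and $\cI(\varphi')^*=\cI(\varphi'^*)$.
\end{proof}

\section{Hecke algebras of Kim--Yu types}\label{s:KY}

In this section we apply Theorem~\ref{thm:step} along a twisted Levi sequence.

\subsection{The twisted construction and the isomorphism}

Suppose that we are given
\begin{itemize}
\item tamely ramified twisted Levi subgroups $G^0\subsetneq\dots\subsetneq G^d=G$, compatible admissible embeddings of their buildings, and a point $x\in\cB(G^0,F)$;
\item real numbers $0=r_{-1}<r_0<\dots<r_{d-1}$, and characters $\phi_i$ of $G^i(F)$ for $0\le i\le d$, where $\phi_i$ is $G^{i+1}$-generic of depth $r_i$ relative to $x$ for $i<d$;
\item a group $K^0$ with $G^0(F)_{x,0+}\subseteq K^0\subseteq G^0(F)_x$, and a finite-dimensional representation $\rho^0$ of $K^0/G^0(F)_{x,0+}$.
\end{itemize}
For $1\le i\le d$, let $(K^i,\rho^i)$ and $m_i$ be the objects $(K,\rho)$ and $m$ of Section~\ref{s:step} for
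\[
(G',G,\phi,t,r,K',\rho')=(G^{i-1},G^i,\phi_{i-1},r_{i-2},r_{i-1},K^{i-1},\rho^{i-1}).
\]
The hypotheses persist from each step to the next. Indeed, $K^i$ fixes $x$, and $G^i(F)_{x,r_{i-1}+}$ lies in the group $J_{x,++}$ of the $i$-th step, on which $\rho^i$ is trivial. Finally, put $K=K^d$ and $\rho=\rho^d\otimes\phi_d$.

This is the twisted construction of \cite[Section~4.1]{AFMOb}. To see this, note that by Theorem~\ref{thm:kappa}(3), in each step $\kappa_x$ is the Heisenberg representation on $J_x$ and is $\phi\,\epsilon_x\omega_x$ on $K'$. That is the definition of the factor called $\phi_x^+$ there. The choices made in Section~\ref{ss:eta} do not matter. Any other $K'$-equivariant homomorphism $J_x\to\sV_x^\#$ that lifts $\log$ and extends $\theta_x$ differs from $j_x$ by the character $\Psi(\langle v,\log(\cdot)\rangle)$ for a $K'$-fixed $v\in\sV_x$, and then $W(v)$ intertwines the two resulting representations.

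A $G$-datum as in \cite[Definition~4.1.1]{AFMOb} provides input of the above form, with $x=x_0$ and $(K^0,\rho^0)=(K^0_{x_0},\rho^0_{x_0})$, and the output is $(K_{x_0},\rho_{x_0})$. So the following theorem contains \cite[Theorem~4.3.11]{AFMOb}.

\begin{theorem}\label{thm:main}
There is an algebra isomorphism
\[
\cI\colon\cH(G^0(F),\rho^0)\isoarrow\cH(G(F),\rho)
\]
with $\supp\cI(\varphi)=K\supp(\varphi)K$ for all $\varphi$. If $\cC$ has a nontrivial involution, then $\cI$ can be chosen to preserve the anti-involutions defined by any invariant positive definite form on $\rho^0$ and the product form on $\rho$.
\end{theorem}
\begin{proof}
Compose the $d$ isomorphisms given by Theorem~\ref{thm:step} with multiplication by $\phi_d$. Explicitly,
\[
\cI(\varphi)(g)=\phi_d(g)\;\varphi(g)\otimes m_1(g)\otimes\dots\otimes m_d(g)\qquad(g\in G^0(F)).
\]
In the unitary case, first replace $\phi_d$ by $\phi_d/|\phi_d|$, which has the same restriction to $K$.
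\end{proof}

For a $G$-datum, $\rho^0$ and $\rho$ are irreducible, so the anti-involutions do not depend on the forms.

\subsection{Application: Bernstein blocks}

We finish by recalling the consequence drawn in \cite[Section~4.5]{AFMOb}.

\begin{corollary}
Let $\cC=\mathbb C$, and suppose that $p$ is prime to the order of the absolute Weyl group of $G$. Then each Bernstein block of $G(F)$ is equivalent to a depth-zero Bernstein block of a tamely ramified twisted Levi subgroup.
\end{corollary}
\begin{proof}
By \cite[Theorem~7.12]{Fin21b} and \cite[Theorem~7.5]{KY} (see also \cite{Fin21a}), the block has a Kim--Yu type. After absorbing the quadratic twist into the depth-zero datum, this type is a pair $(K,\rho)$ as above, with $(K^0,\rho^0)$ a depth-zero type for $G^0$. By \cite[Theorem~4.3]{BK98}, the categories attached to these two types are equivalent to the categories of modules over their Hecke algebras. Now apply Theorem~\ref{thm:main}.
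\end{proof}

\begin{thebibliography}{AFMO24b}

\bibitem[AFMO24a]{AFMOa} J.~D. Adler, J.~Fintzen, M.~Mishra and K.~Ohara, \emph{Structure of Hecke algebras arising from types}, arXiv:2408.07801.

\bibitem[AFMO24b]{AFMOb} J.~D. Adler, J.~Fintzen, M.~Mishra and K.~Ohara, \emph{Reduction to depth zero for tame $p$-adic groups via Hecke algebra isomorphisms}, arXiv:2408.07805.

\bibitem[BH99]{BH} M.~R. Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Grundlehren Math. Wiss. 319, Springer, 1999.

\bibitem[BK93]{BK93} C.~J. Bushnell and P.~C. Kutzko, \emph{The admissible dual of $\GL(N)$ via compact open subgroups}, Ann. of Math. Stud. 129, Princeton University Press, 1993.

\bibitem[BK98]{BK98} C.~J. Bushnell and P.~C. Kutzko, \emph{Smooth representations of reductive $p$-adic groups: structure theory via types}, Proc. London Math. Soc. 77 (1998).

\bibitem[BT72]{BT} F.~Bruhat and J.~Tits, \emph{Groupes r\'eductifs sur un corps local I}, Publ. Math. IH\'ES 41 (1972).

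\bibitem[Dat18]{Dat} J.-F. Dat, \emph{Equivalences of tame blocks for $p$-adic linear groups}, Math. Ann. 371 (2018).

\bibitem[DF26]{DF} J.-F. Dat and J.~Fintzen, \emph{Parametrization and reduction to depth zero of $\overline{\mathbb Z}[\frac1p]$-blocks of tame $p$-adic groups}, arXiv:2602.12333.

\bibitem[Fin]{FinIHES} J.~Fintzen, \emph{Supercuspidal representations: construction, classification, and characters}, notes for the 2022 IH\'ES summer school on the Langlands program.

\bibitem[Fin21a]{Fin21a} J.~Fintzen, \emph{On the construction of tame supercuspidal representations}, Compos. Math. 157 (2021).

\bibitem[Fin21b]{Fin21b} J.~Fintzen, \emph{Types for tame $p$-adic groups}, Ann. of Math. 193 (2021).

\bibitem[Fin22]{Fin22} J.~Fintzen, \emph{Tame cuspidal representations in non-defining characteristics}, Michigan Math. J. 72 (2022).

\bibitem[FK26]{FK} J.~Fintzen and T.~Kaletha, \emph{Supercuspidal representations and types via double covers and the Fourier--Weil representation}, arXiv:2611.31396.

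\bibitem[FKS23]{FKS} J.~Fintzen, T.~Kaletha and L.~Spice, \emph{A twisted Yu construction, Harish-Chandra characters, and endoscopy}, Duke Math. J. 172 (2023).

\bibitem[G\'er77]{Ger} P.~G\'erardin, \emph{Weil representations associated to finite fields}, J. Algebra 46 (1977).

\bibitem[HR08]{HR} T.~Haines and M.~Rapoport, \emph{On parahoric subgroups}, Adv. Math. 219 (2008).

\bibitem[KP23]{KP} T.~Kaletha and G.~Prasad, \emph{Bruhat--Tits theory: a new approach}, Cambridge University Press, 2023.

\bibitem[Kud94]{Kudla} S.~S. Kudla, \emph{Splitting metaplectic covers of dual reductive pairs}, Israel J. Math. 87 (1994).

\bibitem[KY17]{KY} J.-L. Kim and J.-K. Yu, \emph{Construction of tame types}, in: Representation theory, number theory, and invariant theory, Progr. Math. 323, Birkh\"auser, 2017.

\bibitem[LM18]{LM} H.~Y. Loke and J.-J. Ma, \emph{Local theta correspondences between supercuspidal representations}, Ann. Sci. \'Ec. Norm. Sup\'er. 51 (2018).

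\bibitem[Mor93]{Morris} L.~Morris, \emph{Tamely ramified intertwining algebras}, Invent. Math. 114 (1993).

\bibitem[MS10]{MS} R.~Meyer and M.~Solleveld, \emph{Resolutions for representations of reductive $p$-adic groups via their buildings}, J. Reine Angew. Math. 647 (2010).

\bibitem[MVW87]{MVW} C.~M{\oe}glin, M.-F. Vign\'eras and J.-L. Waldspurger, \emph{Correspondances de Howe sur un corps $p$-adique}, Lecture Notes in Math. 1291, Springer, 1987.

\bibitem[Oha21]{Ohara} K.~Ohara, \emph{Hecke algebras for tame supercuspidal types}, arXiv:2101.01873.

\bibitem[Pan01]{Pan} S.-Y. Pan, \emph{Splittings of the metaplectic covers of some reductive dual pairs}, Pacific J. Math. 199 (2001).

\bibitem[Roc98]{Roche} A.~Roche, \emph{Types and Hecke algebras for principal series representations of split reductive $p$-adic groups}, Ann. Sci. \'Ec. Norm. Sup\'er. 31 (1998).

\bibitem[SS97]{SS} P.~Schneider and U.~Stuhler, \emph{Representation theory and sheaves on the Bruhat--Tits building}, Publ. Math. IH\'ES 85 (1997).

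\bibitem[Tri21]{Trias} J.~Trias, \emph{Universal Weil module}, arXiv:2103.04840.

\bibitem[Wal90]{Wal} J.-L. Waldspurger, \emph{D\'emonstration d'une conjecture de dualit\'e de Howe dans le cas $p$-adique, $p\ne2$}, Israel Math. Conf. Proc. 2 (1990).

\bibitem[Yu01]{Yu} J.-K. Yu, \emph{Construction of tame supercuspidal representations}, J. Amer. Math. Soc. 14 (2001).

\end{thebibliography}
\end{document}
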